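\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{prob}{Problem}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\kp}{\varkappa}
\newcommand{\ve}{\varepsilon}
\newcommand{\se}{\subseteq}
\newcommand{\sd}{\rtimes}
\newcommand{\pre}{\preccurlyeq}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ld}{\ldots}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Soc}{\operatorname{Soc}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\epf}{~$\blacktriangle$\par\medskip}

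\begin{document}

\begin{center}
{\LARGE \bf Every finite group has a cover\\[4pt] recognizable by spectrum}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\hfill UDC 512.54

\begin{abstract}
We prove that every finite group is a homomorphic image of a finite group which is determined
up to isomorphism, among all finite groups, by the set of its element orders. More precisely,
given a finite group $H$ and a positive integer $\kp$, we construct a finite group $G$ whose
quotient by the second term of its socle series is $H$ and whose set of element orders belongs
to exactly $\kp$ finite groups. The second term of the socle series cannot be replaced by the
first.
\end{abstract}

\section{Introduction}

All groups in this paper are finite. A {\it cover} for a group $H$ is a group that has a
quotient isomorphic to $H$. The {\it spectrum} $\om(G)$ is the set of element orders of $G$,
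groups with equal spectra are {\it isospectral}, and $h(G)$ is the number of isomorphism classes
of groups isospectral to $G$. One calls $G$ {\it recognizable (by spectrum)} if $h(G)=1$, and
{\it almost recognizable} if $h(G)<\infty$.

A group with a nontrivial abelian normal subgroup has $h(G)=\infty$, see \cite{ms}. Thus
recognizability strongly restricts the normal subgroups of a group. We ask what it implies
about the quotients.

\begin{prob}\label{prob}
Which groups have a cover that is recognizable by spectrum?
\end{prob}

Most of the work on recognition concerns simple groups. Zavarnitsine \cite{z} proved that
${\rm L}_n(q)$ is not isospectral to any of its proper covers, provided that $n\ne4$ or $q$ is
prime or even. The corresponding question was later settled for all simple groups
\cite[Theorem 3.6]{sur}, and Grechkoseeva, Staroletov, and Vasil'ev \cite{gsv} have recently
completed the solution of the whole recognition problem for simple groups. It is also known,
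again due to Zavarnitsine \cite{zl}, that $h(G)$ takes all positive integer values.

Much less is known about the shape of a recognizable group in general. The known examples
include almost simple groups (see \cite{sur,gv}) and direct products of simple groups, such as
${\rm Sz}(2^7)^2$ \cite{m97}, $J_4^2$ \cite{gm}, and ${\rm L}_n(2)^k$ with $n=2^l\ge 56k^2$
\cite{ygsv}. Mazurov \cite{m97} also proved the recognizability of a permutation wreath product
of ${\rm Sz}(2^7)$ and the Frobenius group of order $253$. In all published examples known to
us, the quotient by the socle is solvable.

We solve Problem \ref{prob} by showing that there is no restriction at all. Let $\Soc(G)$ be the
product of the minimal normal subgroups of $G$, and let $\Soc_2(G)$ be the preimage in $G$ of
$\Soc(G/\Soc(G))$.

\begin{thm}\label{main}
For every group $H$ and every positive integer $\kp$, there exists a group $G$ such that
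$G/\Soc_2(G)\cong H$ and $h(G)=\kp$.
\end{thm}

The proof shows that $G$ splits over $\Soc_2(G)$ and that all $\kp$ groups isospectral to $G$
have the same socle and the same quotient by the socle. The case $\kp=1$ leads to the following
answer.

\begin{cor}\label{cor}
Every group has a cover that is recognizable by spectrum. This cover may be chosen to have a
unique minimal normal subgroup.
\end{cor}

Thus an arbitrary group $H$, for example a $p$-group, can be encoded in a set of integers: there
is exactly one group $G$ with this spectrum, and $H$ is recovered as $G/\Soc_2(G)$. In
particular, a description of all recognizable groups, unlike that of the simple ones, would have
to involve every finite group. The next result shows that Theorem \ref{main} is sharp, and that
at the first term of the socle series recognizability differs from almost recognizability.

\begin{thm}\label{first}
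$(i)$ Every group is isomorphic to $G/\Soc(G)$ for some almost recognizable group $G$.

$(ii)$ There is a group of order $605$ that is not isomorphic to $G/\Soc(G)$ for any
recognizable group $G$.
\end{thm}

The group in Theorem \ref{main} has the form $B\sd X$. Here $X=V\sd H$ for a free $\FF_pH$-module
$V$, and $B$ is a direct product of alternating groups of several large degrees whose factors are
permuted by $X$. In Section \ref{alt}, we show that the spectrum of such a group determines $B$
and gives one-sided bounds on the numbers of cycles with which the elements of the top group
permute the factors. In Section \ref{perm}, we choose the action of $X$ so that averaging turns
these bounds into equalities, and then recover $V$ and $H$ from the equalities. The
classification of finite simple groups is used in Lemma \ref{lie} and in the proof of Theorem
\ref{first}$(ii)$.

\section{Preliminaries}

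We write $\pi(G)$ for the set of prime divisors of $|G|$ and $\exp(G)$ for the exponent of $G$.
Groups act on the left. When the cycles of a permutation are counted, fixed points are included.
The sum of a finite set $P$ of integers is $\sum P$. The prime number theorem is used without
further mention to find primes in intervals.

Let $B$ be a direct product of nonabelian simple groups and let $g\in\Aut B$. Then $g$ permutes
the simple factors. For each cycle $C$ of this permutation, choose a factor in $C$ and let $g_C$
be the automorphism induced on it by $g^{|C|}$. Then
\begin{equation}\label{ord}
|g|=\lcm_C\ |C|\,|g_C|.
\end{equation}
When $g$ runs through a coset of $B$, the automorphisms $g_C$ run independently through cosets of
the groups of inner automorphisms of the chosen factors.

The following way of bounding a number of primes is taken from \cite{ygsv}.

\begin{lem}\label{zhang}
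Suppose that distinct primes $p_1,\ld,p_j$ divide the orders of distinct factors of a chief
series of $G$, and that every element order of $G$ is divisible by at most $s$ of these primes.
Then $j\le s(s+3)/2$.
\end{lem}
\pf By \cite[Theorem 1]{zh}, a solvable group in which every element order has at most $s$ prime
divisors has order divisible by at most $s(s+3)/2$ primes. So it suffices to find a solvable
subgroup whose prime divisors are exactly $p_1,\ld,p_j$. Let $N$ be the first nontrivial term of
the series. By induction, $G/N$ has a solvable subgroup $K/N$ whose prime divisors are the primes
attached to the factors above $N$. Let $P$ be a Sylow subgroup of $N$ for the prime attached to
$N$, or $P=1$ if there is no such prime. By the Frattini argument, $K=NN_K(P)$. Let $K_0$ be a
minimal subgroup of $N_K(P)$ with $K=NK_0$. Then $K_0\cap N\le\Phi(K_0)$, so $K_0$ is solvable
and $\pi(K_0)=\pi(K/N)$. The subgroup $PK_0$ is as required.\epf

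\begin{lem}\label{lie}
Let $T$ be a simple group that is not alternating, and let $M=\max\om(T)$. Then there are
$O(\log M)$ elements of $T$ such that every prime in $\pi(T)$ divides the order of one of them.
The implied constant is absolute.
\end{lem}
\pf An abelian group $A$ has an element of order divisible by all primes in $\pi(A)$, so we may
use abelian subgroups instead of elements. The claim is clear for groups of prime order, the
sporadic groups, and the Tits group. It holds for groups of Lie type of bounded rank, since every
semisimple element lies in a maximal torus and the number of classes of maximal tori is bounded.

Let $T$ be classical of large dimension $d$ over $\FF_q$. The order of the simply connected
version of $T$ has the form $q^a\prod_{i\le 2d}\Phi_i(q)^{a_i}$, where $\Phi_i$ are the cyclotomic
polynomials. This group has an abelian subgroup of order $\Phi_i(q)^{a_i}$ for each $i$
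\cite[Theorem 25.11]{mt}, and its center has order at most $d$. Hence $3d+1$ elements suffice. On
the other hand, $T$ has a section ${\rm L}_j(q)$ with $j=\lfloor d/2\rfloor-1$, and this section
contains an element of order $(q^j-1)/((q-1)\gcd(j,q-1))\ge 2^{j-1}/j$. Therefore
$d=O(\log M)$.\epf

\begin{lem}\label{vin}
Let $d$ be a sufficiently large integer and let $Z$ be a set of at most $d/\log^3d$ integers. Then
there is a set $P$ of three or four primes such that $\sum P=d$ and no nonempty proper subset of
$P$ has its sum in $Z$.
\end{lem}
\pf Put $Z'=Z\cup(d-Z)$. If $d$ is odd, put $p_0=0$. If $d$ is even, choose an odd prime
$p_0\le d/2$ outside $Z'$. By Vinogradov's theorem \cite[Chapter 26]{dav}, at least $cd^2/\log^3d$
ordered triples of primes have sum $d-p_0$, where $c>0$ is absolute. Only $O(d)$ of them have a
repeated entry, and a given prime occurs in $O(d/\log d)$ of them. Hence some triple consists of
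distinct primes outside $Z'\cup(Z'-p_0)\cup\{p_0\}$. Let $P$ consist of this triple, together with
$p_0$ if $d$ is even. For every nonempty proper subset of $P$, either the subset or its complement
is a singleton or a pair containing $p_0$, and the claim follows.\epf

We need one fact about modules for alternating groups. Over the complex numbers, much more
precise results are known \cite{st}. The number $b$ in the proof is a variant of the rank of a
representation introduced in \cite{klt}.

\begin{lem}\label{cyc}
Let $m$ be sufficiently large and let $d\ge m+m^{2/3}$. Let $x\in A_d$ be an $m$-cycle if $m$ is
odd, and the product of an $m$-cycle and a disjoint transposition if $m$ is even. If $A_d$ acts
nontrivially on a vector space $W$ over any field, then $1+x+\ld+x^{m-1}$ is nonzero on $W$.
\end{lem}
\pf We may assume that the field is algebraically closed. Choose $\ell\in\{3,5\}$ distinct from
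its characteristic and a primitive $\ell$th root of unity $\zeta$. All permutations with the
cycle type of $x$ are conjugate in $A_d$, so $x$ may be replaced by any of them. It suffices to
find $v\in W$ and a linear operator $e$ on $W$ such that
\begin{equation}\label{ev}
ev\ne0,\qquad ex^iv=0\quad(0<i<m).
\end{equation}
Let $b$ be the largest number for which there are disjoint $\ell$-cycles $t_1,\ld,t_b$ such that
the space $W_0=\{v\mid t_1v=\ld=t_bv=\zeta v\}$ is nonzero. If an $\ell$-cycle acts nontrivially
on a subspace, then one of its powers has eigenvalue $\zeta$ there. Since the $\ell$-cycles
generate $A_d$, we have $b\ge1$.

$(a)$ Suppose that $\ell b\le m^{2/3}-3$. The set $\Theta$ of points fixed by all $t_i$ has at
least $m+3$ elements. By the maximality of $b$, all $\ell$-cycles on $\Theta$ act trivially on
$W_0$, and hence so does $\Alt(\Theta)$. Take $0\ne v\in W_0$ and a point $\alpha$ moved by $t_1$.
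No $3$-cycle $(\alpha\,\beta\,\gamma)$ with $\beta,\gamma\in\Theta$ fixes $v$. Otherwise the
stabilizer of $v$ contains $\Alt(\Theta\cup\{\alpha\})$ and, being normalized by $t_1$, contains
the alternating group on the union of $\Theta$ and the support of $t_1$. This contradicts
$t_1v=\zeta v$.

Choose $x$ so that $\alpha$ lies on its $m$-cycle and all other points moved by $x$ lie in
$\Theta$. Choose distinct $\beta,\gamma\in\Theta$ fixed by $x$, and put
$u=(\alpha\,\beta\,\gamma)$. For $0<i<m$ we have $x^{-i}ux^i\in\Alt(\Theta)$, so $u$ fixes $x^iv$.
Thus (\ref{ev}) holds for $e=u-1$.

$(b)$ Suppose that $\ell b>m^{2/3}-3$. Identify the $m$-cycle of $x$ with the map $z\mapsto z+1$ of
$\ZZ/m\ZZ$. We construct a family $\mathcal F$ of $O(\sqrt m)$ disjoint $\ell$-cycles on
$\ZZ/m\ZZ$ such that, for every $0<i<m$,
\begin{equation}\label{inv}
x^iux^{-i}=(u')^{-1}\quad\text{for some }u,u'\in\mathcal F.
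\end{equation}
Interchanging $u$ and $u'$ replaces $i$ by $-i$, so we need only consider $i\le m/2$.

Take an integer $f\in[\sqrt m,\sqrt m+2]$ coprime to $\ell$ and put $u_z=(z,z+1,\ld,z+\ell-1)$.
Include in $\mathcal F$ the cycles $u_{-\ell a}$ with $1\le a\le f$ and $u_{jf}^{-1}$ with
$0\le j\le m/(2f)$. They are disjoint for large $m$. Every $i\in[\ell f,m/2]$ equals $\ell a+jf$
for some such $a$ and $j$, so (\ref{inv}) holds for this $i$. Next, for each $1\le i<\ell f$,
choose successively points $z_1,\ld,z_\ell$ so that, at each step, neither $z_j$ nor $z_j+i$ has
been used before. This is possible since only $O(\sqrt m)$ points are ever used. Adding
$(z_1,\ld,z_\ell)$ and $(z_1+i,\ld,z_\ell+i)^{-1}$ to $\mathcal F$ completes the construction.

We have $|\mathcal F|\le b$, and $\mathcal F$ leaves at least two points fixed. Hence $\mathcal F$
is conjugate in $A_d$ to a subset of $\{t_1,\ld,t_b\}$, and there is $v\ne0$ with $uv=\zeta v$ for
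all $u\in\mathcal F$. By (\ref{inv}), $u'x^iv=\zeta^{-1}x^iv$. Thus (\ref{ev}) holds for
$e=\prod_{u\in\mathcal F}(u-\zeta^{-1})$.\epf

\section{Products of alternating groups}\label{alt}

In the next two lemmas, $k\ge1$ is fixed, $n$ is sufficiently large in terms of $k$, and
$$
B=A_{d_1}\times\ld\times A_{d_k},\qquad 0.9n\le d_j\le n,\qquad D=d_1+\ld+d_k.
$$
We view $\Aut B$ as the group of all permutations of $D$ points that preserve a partition into
blocks $\Delta_1,\ld,\Delta_k$ of sizes $d_1,\ld,d_k$. In particular,
\begin{equation}\label{sum}
\text{the prime divisors of a number in $\om(\Aut B)$ have sum at most $D$.}
\end{equation}
For a single alternating group, recognition from covers is due to Zavarnitsine and Mazurov
\cite{zm}, and recognition by spectrum was completed by Gorshkov \cite{gor}.

\begin{lem}\label{cov}
If $K/N\cong B$ and $N\ne1$, then $\om(K)\not\se\om(\Aut B)$.
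\end{lem}
\pf Let $K$ be a counterexample of least order. Then $N$ is a minimal normal subgroup, and the
Frattini argument shows that its Sylow subgroups are normal in $K$. So $N$ is an elementary
abelian $r$-group and a $B$-module. For $g\in B$, put $\nu(g)=1+g+\ld+g^{|g|-1}$. If $\tilde g$ is
a preimage of $g$ and $v\in N$, then $(v\tilde g)^{|g|}$ and $\tilde g^{|g|}$ differ by $\nu(g)v$.
Hence $r|g|\in\om(K)$ whenever $\nu(g)N\ne0$.

Suppose that $B$ acts trivially on $N$. By Lemma \ref{vin}, there are disjoint sets $P_j$ of odd
primes other than $r$ with $\sum P_j=d_j$. Let $g\in B$ have cycle lengths $P_j$ on $\Delta_j$.
Then $r|g|\in\om(K)$, contrary to (\ref{sum}).

So we may assume that $A_{d_1}$ acts nontrivially. Define $a\ge0$ by $r^a\le n/4<r^{a+1}$. If
$a=0$, put $x=1$. If $a>0$, then $r^a>\sqrt n/2$, and we take $x\in A_{d_1}$ as in Lemma \ref{cyc}
with $m=r^a$. In both cases, $N_0=\nu(x)N\ne0$. Let $B_j$ be the alternating group on the fixed
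points of $x$ in $\Delta_j$; its degree is at least $0.9n-r^a-2$. Choose distinct primes
$p_1,\ld,p_k$ other than $r$ such that
$$
0.88n-r^a<p_j<0.89n-r^a,
$$
and a $p_j$-cycle $x_j\in B_j$. The operator $\nu(x_j)$ is nonzero on every nonzero
$\FF_rB_j$-module: it is multiplication by $p_j$ if the action is trivial, and Lemma \ref{cyc}
applies otherwise. By induction, $N_j=\nu(x_j)N_{j-1}$ is a nonzero module for
$B_{j+1}\times\ld\times B_k$. For $g=xx_1\cdots x_k$, we obtain $\nu(g)N=N_k\ne0$. Hence
$r^{a+1}p_1\cdots p_k\in\om(K)$.

Suppose that an element of $\Aut B$ has this order. Its $r'$-part lies in $B$, since $p_j>k$. As
$p_j>n/2$, this part has exactly one nontrivial cycle in each block, and the lengths of these
cycles are $p_1,\ld,p_k$. The $r$-part commutes with the $r'$-part, so it fixes these cycles
pointwise and preserves each block. It also has a cycle of length $r^{a+1}$. Hence
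$p_j+r^{a+1}\le n$ for some $j$. However, $p_j+r^{a+1}>0.88n+r^{a+1}/2>n$.\epf

\begin{lem}\label{soc}
If $\om(B)\se\om(G)\se\om(\Aut B)$, then, up to isomorphism, $B\le G\le\Aut B$.
\end{lem}
\pf Put $z=n^{0.9}$ and $s=\lceil kn^{0.1}\rceil$. Call a prime {\it large} if it exceeds $z$, and
an alternating group {\it large} if its degree exceeds $z$. By (\ref{sum}), an element order of
$G$ has at most $s$ large prime divisors and at most $2s$ prime divisors in $(z/2,z]$. This
interval contains more than $2s$ primes. So a section of $G$ that is a direct product of large
alternating groups has at most $2s$ factors.

$(a)$ Let $F_1,\ld,F_u$ be those factors of a chief series of $G$ that are powers of large
alternating groups, and put $N=\bigcap C_G(F_i)$. Then $G/N\le\prod\Aut F_i$. Let $B_0$ be the
intersection of $G/N$ with $\prod F_i$. The prime divisors of $|\Out F_i|$, and hence those of
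$|G/N:B_0|$, do not exceed $2s$. A nonabelian chief factor of $G$ inside $N$ is not centralized by
$N$, so it is not $G$-isomorphic to any $F_i$. By the Jordan--H\"older theorem, $N$ has no large
alternating composition factors. Therefore, all such composition factors of $G$ occur in $B_0$,
and
$$
B_0=F_1\times\ld\times F_u=A_{m_1}\times\ld\times A_{m_l},\qquad m_i>z,\quad 0\le l\le2s.
$$

$(b)$ By Landau's theorem \cite{lan}, the logarithm of the largest element order in $S_D$ is
asymptotic to $\sqrt{D\log D}$. So $\log\max\om(G)\le n^{0.55}$. By Lemma \ref{lie}, the order of
each composition factor of $N$ has $O(n^{0.55}s)$ large prime divisors. Take a minimal family of
factors of a chief series of $N$ such that every large prime in $\pi(N)$ divides the order of one
of them. Each member has a large prime divisor that the other members do not have, so there are
at most $s(s+3)/2$ members by Lemma \ref{zhang}. Thus $\pi(N)$ contains $O(n^{0.85})$ large
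primes. Call a prime {\it free} if it is large and does not divide $|N|$. Then at most $2z$
primes are not free.

$(c)$ By Lemma \ref{vin}, there are disjoint sets of odd primes with sums $m_1,\ld,m_l$. The product
of all these primes lies in $\om(B_0)\se\om(G)$, so (\ref{sum}) gives $m_1+\ld+m_l\le D$.

Now use Lemma \ref{vin} to choose successively sets $P_1,\ld,P_k$ with $\sum P_j=d_j$. At step $j$,
let $Z$ consist of the primes that are not free, the primes already chosen, and all numbers
$m_i-\sum Q-\sum_{j'\in J}d_{j'}$, where $Q\se P_1\cup\ld\cup P_{j-1}$ and $J\se\{j+1,\ld,k\}$. The
lemma applies because $|Z|=O(z)$. The product of the primes in $P=P_1\cup\ld\cup P_k$ lies in
$\om(B)\se\om(G)$. These primes are free, so the product lies in $\om(B_0)$. Hence $P$ is a
disjoint union of sets $R_1,\ld,R_l$ with $\sum R_i\le m_i$. Since $\sum P=D\ge m_1+\ld+m_l$, we
have $\sum R_i=m_i$ for all $i$.

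If $R_i\cap P_j$ is a nonempty proper subset of $P_j$, take the largest such $j$ for this $i$. Then
$\sum(R_i\cap P_j)$ belongs to the set $Z$ used at step $j$, a contradiction. So each $R_i$ is a
union of some of the sets $P_j$. Since $\pi(G)$ contains no prime greater than $n$, we have
$m_i<1.8n$, and each $R_i$ is a single $P_j$. Thus $B_0\cong B$. Lemma \ref{cov} applied to the
preimage of $B_0$ gives $N=1$, and the claim follows.\epf

We now turn to the group that permutes the factors. Let $X$ be a group such that
\begin{equation}\label{big}
|X|>2\,|\pi(X)|\exp(X).
\end{equation}
Let $\Om_1,\ld,\Om_t$ be finite $X$-sets, where $\Om_1$ is regular and the others may be empty. Let
$\Om$ be their disjoint union. We regard $X$ as a subgroup of
$$
\Sigma=\Sym(\Om_1)\times\ld\times\Sym(\Om_t).
$$
For $x\in\Sigma$, let $c_j(x)$ be the number of cycles of $x$ on $\Om_1\cup\ld\cup\Om_j$. Write
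$$
y\pre x\quad\text{if}\quad |y|=|x|\ \text{ and }\ c_j(y)\le c_j(x)\ \text{ for } j=1,\ld,t.
$$
We say that a subgroup $Y\le\Sigma$ {\it matches} $X$ if for every $y\in Y$ there is $x\in X$ with
$y\pre x$, and for every $x\in X$ there is $y\in Y$ with $x\pre y$. In this case $\om(Y)=\om(X)$.
Moreover, $c_1(y)\le|X|/|y|$ for all $y\in Y$, so $Y$ is semiregular on $\Om_1$ and $|Y|$ divides
$|X|$.

Given degrees $n_1>\ld>n_t\ge7$, put $B=A_{n_1}^{\Om_1}\times\ld\times A_{n_t}^{\Om_t}$. The simple
factors of $B$ are indexed by $\Om$, and $\Aut B=\big(\prod S_{n_i}^{\Om_i}\big)\sd\Sigma$.

\begin{lem}\label{top}
The degrees $n_1,\ld,n_t$ can be chosen so that every group $G$ isospectral to $B\sd X$ has the
following properties. Up to isomorphism, $B\le G\le\Aut B$, the kernel of the action of $G$ on
$\Om$ is $B$, and the image $Y$ of $G$ in $\Sigma$ matches $X$. If the stabilizers in $Y$ of the
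points of $\Om$ have odd order, then $G\cong B\sd Y$.
\end{lem}
\pf $(a)$ We first choose the degrees. Put $k=|\Om|$ and $\ve=1/(200t)$. By Dirichlet's theorem on
simultaneous approximation, applied to the numbers $1/\log r$, there are arbitrarily large real
$L$ such that every prime $r\le k$ has a power $\hat r\in[L,(1+\ve)L]$. Let $w$ be the power of $2$
in $(2\ve L,4\ve L]$, let $q_i$ be the largest prime less than $L-2(i-1)w$, and put
$$
n_i=q_i+w,\qquad n=n_1,\qquad I_i=(q_i,n_i-2].
$$
We have $q_i=L-2(i-1)w-o(L)$. Hence, for large $L$,
$$
0.9n<q_t<n_t<q_{t-1}<\ld<q_1<n_1=n,
$$
each $I_i$ contains at least $k$ primes, and all $\hat r$ lie in $I_1$. In particular, $\hat r$ is
the largest power of $r$ in $\om(S_n)$. By Lemma \ref{soc}, we may assume that $B\le G\le\Aut B$.

We will use (\ref{ord}) in two ways. First, take a coset of $B$ in $\Aut B$ that induces $y$ on
$\Om$, and assign to each cycle $C\se\Om_i$ of $y$ a positive integer $m_C\le n_i-2$, equal to $1$
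unless specified. Permutations of either parity in $S_{n_i}$ can have a cycle of length $m_C$.
So the coset contains an element of order divisible by all $|C|m_C$. To {\it mark} some cycles
means to assign distinct primes to them, a prime from $I_i$ to a cycle in $\Om_i$.

Second, let $g\in\Aut B$ induce $x$ on $\Om$. Let $\mathcal M$ be a set of pairwise coprime prime
powers greater than $n/2$, each dividing some $|g_C|$. No $|g_C|$ is divisible by two of them, and
$q_j>n_{j+1}$. Hence
\begin{equation}\label{count}
c_j(x)\ge|\{m\in\mathcal M\mid m\ge q_j\}|,\qquad j=1,\ld,t.
\end{equation}
Note that a prime divisor of $|g|$ greater than $k$ always divides some $|g_C|$.

$(b)$ We show that an element $a\in G$ acting trivially on $\Om_1$ lies in $B$. Suppose first that
$a$ has a cycle on $\Om$ of length divisible by a prime $r$. Assign $\hat r/r$ to this cycle and
mark all points of $\Om_1$. Then $G$, and hence $B\sd X$, has an element of order divisible by
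$\hat r$ and all the marks. Let $g\in B\sd X$ be such an element, with image $x\in X$. By
(\ref{count}), $c_1(x)=|\Om_1|$, so $x=1$. Then $\hat r$ also divides some $|g_C|$, and
(\ref{count}) gives $c_1(x)>|\Om_1|$, which is absurd.

Thus $a$ acts trivially on $\Om$. Suppose that its component at some $\alpha\in\Om_i$ is an odd
permutation. In the coset $Ba$, take for this component the product of disjoint cycles of lengths
$q_i$ and $w$, and mark all other points of $\Om$. We obtain $g\in B\sd X$ of order divisible by $w$
and by $k$ primes, exactly $|\Om_j|$ of which lie in $[q_j,n_j]$ for each $j$. By (\ref{count}),
$g\in B$. Considering $j=1,2,\ld$ in turn, we see that every component of $g$ indexed by $\Om_j$
has a cycle of odd prime length at least $q_j$, which leaves at most $w$ points. Some component
has order divisible by $w$. It is then the product of a cycle of odd length and a $w$-cycle, and
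so is odd. This contradiction shows that $a\in B$. Thus $G/B\cong Y$, and $Y$ is faithful on
$\Om_1$.

$(c)$ Let $y\in Y$, and let $\pi$ be the set of prime divisors of $|y|$. Suppose that $y$ has at
least $|\pi|$ cycles of length $|y|$ on $\Om_1$. Assign the numbers $\hat r$, $r\in\pi$, to
distinct such cycles, and mark all other cycles of $y$ on $\Om$. There is $g\in B\sd X$ of order
divisible by $|y|\prod_{r\in\pi}\hat r$ and by all the marks. Let $x\in X$ be its image. By
(\ref{ord}) and the maximality of $\hat r$, the order $|y|$ divides $|x|$. Applying (\ref{count})
to the marks and using (\ref{big}), we get
$$
\frac{|X|}{|x|}=c_1(x)\ge c_1(y)-|\pi|\ge\frac{|X|}{|y|}-|\pi(X)|>\frac{|X|}{2|y|}.
$$
Hence $|x|=|y|$. Now (\ref{ord}) shows that each $\hat r$, $r\in\pi$, divides some $|g_C|$. Applying
(\ref{count}) to all the assigned numbers, we conclude that $y\pre x$.

By $(b)$, this argument applies to all $y\in Y$ of prime power order. It follows that $\exp(Y)$
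divides $\exp(X)$ and that $Y$ is semiregular on $\Om_1$. By (\ref{big}), the argument then applies
to every $y\in Y$. Since $c_1(y)=|X|/|y|$ for all $y\in Y$, it also works with the roles of $G$ and
$B\sd X$ interchanged. Thus $Y$ matches $X$.

$(d)$ The group $\Out B=\{\pm1\}^\Om\sd\Sigma$ acts naturally on $\Om\times\{\pm1\}$. Suppose that
the stabilizer in $G/B$ of every $\alpha\in\Om$ has odd order. Then it fixes both points above
$\alpha$. Hence $G/B$ leaves invariant a subset of $\Om\times\{\pm1\}$ that projects bijectively
onto $\Om$. After conjugation by an element of $\{\pm1\}^\Om$, this subset is $\Om\times\{1\}$,
and then $G=B\sd Y$.\epf

\section{Recovering a group from numbers of cycles}\label{perm}

Let $H$ be a group of order $s$. Choose an odd prime $p>s$ and put
$$
R=\FF_pH,\qquad m=s+2,\qquad V=Re_1\oplus\ld\oplus Re_m,\qquad X=V\sd H,
$$
where $V$ is a free left $R$-module. Condition (\ref{big}) holds, because $|X|\ge p^3s$,
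$\exp(X)\le ps$, and $|\pi(X)|<p$. Let $\Gamma=\FF_p^\times\times H$, viewed as a group of units of
$R$. A {\it hyperplane} is a subgroup of index $p$ in $V$.

A family of $X$-sets is {\it complete} if it consists of one copy of $X/K$ for each hyperplane $K$.
We define the sequence $\Om_1,\ld,\Om_t$ as follows.
\begin{itemize}
\item $\Om_1$ is the regular $X$-set.
\item The sets $\Om_2,\ld,\Om_{t-1}$ are divided into consecutive {\it rows}, one for each
hyperplane $K$. The row of $K$ is a complete family listed in any order that begins with $X/K$.
This first set is the {\it leader} of the row.
\item $\Om_t$ is an arbitrary, possibly empty, $X$-set whose point stabilizers lie in $V$.
\end{itemize}
The leaders also form a complete family. For $x\in\Sigma$, let $f_i(x)$ be the number of fixed
points of $x$ on $\Om_i$, and let $f_K(x)$ be the number of fixed points on the leader $X/K$. If
$x^p=1$, then
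\begin{equation}\label{fix}
p\,c_j(x)=\sum_{i\le j}|\Om_i|+(p-1)\sum_{i\le j}f_i(x).
\end{equation}

\begin{lem}\label{char}
$(i)$ If $\chi$ is a complex linear character of $V$ whose kernel is a hyperplane $K$, then
$f_K(v)=s+\sum_{\gamma\in\Gamma}\chi(\gamma v)$ for all $v\in V$.

$(ii)$ Let $U$ be a submodule of $V$ and let $v,v'\in V$. If $f_K(v)=f_K(v')$ for all hyperplanes
$K\supseteq U$, then $\Gamma v+U=\Gamma v'+U$.

$(iii)$ All nonzero $v\in V$ have the same total number $\varphi$ of fixed points on a complete
family.

$(iv)$ If $v,v'\in V$ are nonzero and $c_j(v)\le c_j(v')$ for all $j<t$, then $v'\in\Gamma v$.
\end{lem}
\pf The group $V$ has $s$ orbits on $X/K$. They have length $p$, and their kernels are $gK$,
$g\in H$. This gives $(i)$. It also gives $(iii)$, since all nonzero vectors lie in the same number
of hyperplanes. The linear characters of $V/U$ span all complex functions on $V/U$. By averaging
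and $(i)$, the functions $f_K$ with $K\supseteq U$ and the constants span all $\Gamma$-invariant
functions on $V/U$. This proves $(ii)$.

In $(iv)$, the sums $\sum_{i\le j}f_i$ for $v$ and $v'$ agree for $j=1$ and at the end of each row.
So (\ref{fix}) gives $f_K(v)\le f_K(v')$ for all $K$. Both sides sum to $\varphi$ over all $K$, so
they are equal, and $(ii)$ applies with $U=0$.\epf

For the rest of this section, $Y$ is a subgroup of $\Sigma$ that matches $X$. Since $|Y|$ divides
$|X|$ and $s<p$, the group $Y$ has a normal Sylow $p$-subgroup $W$, and $|Y:W|\le s$. All nontrivial
elements of $W$ have order $p$, because $\om(Y)=\om(X)$.

\begin{lem}\label{type}
$(i)$ For every $v\in V$, there is $y\in W$ with $f_i(y)=f_i(v)$ for all $i\le t$.

$(ii)$ For every $y\in W$, there is a unique $\Gamma$-orbit $\tau(y)$ on $V$ such that
$f_K(y)=f_K(v)$ for all hyperplanes $K$ and all $v\in\tau(y)$. Moreover, $y\pre v$ for these $v$.

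$(iii)$ The group $W$ is elementary abelian of order $|V|$, and its orbits on $\Om_i$, $1<i<t$, have
length $p$.
\end{lem}
\pf Let $v\ne0$. There are $y\in W$ and $v'\in V$ with $v\pre y\pre v'$. By Lemma \ref{char}$(iv)$,
$v'\in\Gamma v$, so $c_j(v)=c_j(y)=c_j(v')$ for all $j$. By (\ref{fix}), this proves $(i)$.

By Lemma \ref{char}$(ii)$, the elements $y$ obtained from distinct nonzero $\Gamma$-orbits generate
distinct subgroups of order $p$. There are at least $(|V|-1)/((p-1)s)$ such orbits. Hence
\begin{equation}\label{size}
|W|\ge1+\frac{|V|-1}{s}>\frac{|V|}{p},
\end{equation}
and so $|W|=|V|$.

Let $1<i<t$. Since $|\Om_i|=ps<p^2$, the $W$-orbits on $\Om_i$ have length $1$ or $p$. So there are
at least $s$ of them, while $V$ has exactly $s$. By the orbit counting lemma,
\begin{equation}\label{mean}
\sum_{1\ne y\in W}f_i(y)\ge\sum_{0\ne v\in V}f_i(v).
\end{equation}
Thus the nontrivial elements of $W$ have on average at least $\varphi$ fixed points on each
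complete family. On the other hand, for each $1\ne y\in W$ there is $0\ne v\in V$ with $y\pre v$, so
$y$ has at most $j\varphi$ fixed points on the first $j$ rows. Therefore, every such $y$ has
exactly $j\varphi$ fixed points on the first $j$ rows, for every $j$. In particular, (\ref{mean})
is an equality, and all $W$-orbits on $\Om_i$ have length $p$.

Now $y\pre v$ implies $f_K(y)\le f_K(v)$ for all $K$. So every $y\ne1$ has at most $\varphi$ fixed
points on the family of leaders. As the average is at least $\varphi$, all these inequalities are
equalities. This proves $(ii)$ with $\tau(y)=\Gamma v$ and $\tau(1)=\{0\}$; the uniqueness follows
from Lemma \ref{char}$(ii)$. Since $\tau(y)\ne\tau(1)$ for $y\ne1$, the group $W$ acts faithfully on
the union of the leaders. Its orbits there have length $p$, so it is elementary abelian.\epf

We next show that $\tau$ comes from an isomorphism. The idea of recovering addition from a lattice
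of submodules is borrowed from the classical coordinatization of projective geometries and
modular lattices.

\begin{lem}\label{lin}
There is an isomorphism $\sigma:W\to V$ such that $f_i(y)=f_i(\sigma(y))$ for all $y\in W$ and all
$i<t$.
\end{lem}
\pf In this proof, $W$ is written additively.

$(a)$ For a submodule $U$ of $V$, put $U^*=\{y\in W\mid\tau(y)\se U\}$. By Lemma \ref{char}$(ii)$,
$U^*$ is the kernel of the action of $W$ on the union of the leaders $X/K$ with $K\supseteq U$. So
$U^*$ is a subgroup, and the same lemma gives
\begin{equation}\label{cong}
\tau(y+y')+U=\tau(y)+U\qquad(y\in W,\ y'\in U^*).
\end{equation}
Counting the $\Gamma$-orbits on $U$ as in (\ref{size}), we obtain $|U^*|\ge|U|$. By Maschke's
theorem, $U$ has a complement $U'$ in $V$. Since $U^*\cap U'^*=0$ and $|W|=|V|$, it follows that
$|U^*|=|U|$. Consequently, the map $U\mapsto U^*$ preserves direct sums. By (\ref{cong}), if
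$V=U\oplus U'$, $y\in U^*$, and $y'\in U'^*$, then $\tau(y)$ is the projection of $\tau(y+y')$ to
$U$.

$(b)$ Put $M_i=Re_i$ and $V_i=\bigoplus_{j\ne i}M_j$. By Lemma \ref{type}$(i)$, there are
$u_i\in M_i^*$ with $\tau(u_1+\ld+u_m)=\Gamma(e_1+\ld+e_m)$. Taking projections, we get
$\tau(u_i)=\Gamma e_i$ and $\tau(u_i+u_j)=\Gamma(e_i+e_j)$ for $i\ne j$.

Fix $i$ and let $y\in V_i^*$. The orbit $\tau(u_i+y)$ projects to $\Gamma e_i$ and to $\tau(y)$, and
the stabilizer of $e_i$ in $\Gamma$ is trivial. Hence there is a unique $\sigma_i(y)\in V_i$ such
that
$$
e_i+\sigma_i(y)\in\tau(u_i+y),
$$
and we have $\sigma_i(y)\in\tau(y)$. We claim that $\sigma_i:V_i^*\to V_i$ is additive.

Let $U\le V_i$ be a submodule, $y\in V_i^*$, and $y'\in U^*$. By (\ref{cong}), there is
$\gamma\in\Gamma$ with $e_i+\sigma_i(y+y')\equiv\gamma(e_i+\sigma_i(y))\pmod U$. Projection to $M_i$
shows that $\gamma=1$. As $\sigma_i(y')\in U$, we get $\sigma_i(y+y')-\sigma_i(y)-\sigma_i(y')\in U$.
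By symmetry, if $U,U'\le V_i$ are submodules with $U\cap U'=0$, then
\begin{equation}\label{add}
\sigma_i(y+y')=\sigma_i(y)+\sigma_i(y')\qquad(y\in U^*,\ y'\in U'^*).
\end{equation}
It therefore remains to prove additivity on each $M_j^*$, $j\ne i$. Let $y,y'\in M_j^*$. Choose
$l\ne i,j$ and put $M=R(e_j+e_l)$. Since $M_j\le M\oplus M_l$, there is $z\in M_l^*$ with
$y+z\in M^*$. The submodules $M_j$, $M_l$, $M$ intersect pairwise trivially, so (\ref{add}) gives
\begin{align*}
\sigma_i(y+y')+\sigma_i(z)&=\sigma_i(y+y'+z)=\sigma_i(y+z)+\sigma_i(y')\\
&=\sigma_i(y)+\sigma_i(z)+\sigma_i(y').
\end{align*}
The claim follows.

$(c)$ Let $i\ne j$ and $y\in V_i^*\cap V_j^*$. Since $\sigma_i(u_j)=e_j$, the orbit $\tau(u_j+y)$
contains $\sigma_i(u_j+y)=e_j+\sigma_i(y)$. As $\sigma_i(y)\in\tau(y)\se V_j$, this means that
$\sigma_j(y)=\sigma_i(y)$. Hence the maps $\sigma_i$ are restrictions of a single homomorphism
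$\sigma:W=\bigoplus M_l^*\to V$. It maps each $M_l^*$ injectively to $M_l$, so it is an isomorphism
and $\sigma(V_i^*)=V_i$.

$(d)$ Let $K$ and $\chi$ be as in Lemma \ref{char}$(i)$. The function $f_K-s$ on $V$ is the sum of
the multiset $\mathcal X$ of the linear characters $v\mapsto\chi(\gamma v)$, $\gamma\in\Gamma$. By
Lemma \ref{type}$(iii)$, the function $f_K\circ\sigma^{-1}-s$ is also the sum of a multiset
$\mathcal X'$ of linear characters of $V$. The two functions agree on each $V_i$. Hence
$\mathcal X$ and $\mathcal X'$ restrict to the same multiset on each $V_i$.

The group $A$ generated by $\mathcal X$ has order at most $p^s$. So there is a set $J$ of at most $s$
indices such that restriction to $V_J=\bigoplus_{j\in J}M_j$ is injective on $A$. Since $m=s+2$,
there are two distinct indices $i,i'\notin J$. Every $\psi\in\mathcal X'$ agrees with a member of
$A$ on $V_i$ and with a member of $A$ on $V_{i'}$. These two members agree on $V_J$, so they are
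equal. As $V=V_i+V_{i'}$, we get $\psi\in A$. Restriction to $V_i$ is injective on $A$, and
therefore $\mathcal X'=\mathcal X$. Thus $f_K(y)=f_K(\sigma(y))$ for all $y\in W$ and all $K$; that
is, $\sigma(y)\in\tau(y)$.

$(e)$ By Lemma \ref{type}$(ii)$ and (\ref{fix}),
$\sum_{i\le j}f_i(y)\le\sum_{i\le j}f_i(\sigma(y))$ for all $y\in W$. If $j<t$, the sums of the two
sides over $y\in W$ are equal, because $W$ and $V$ have the same number of orbits on each $\Om_i$,
$i<t$. So equality holds for every $y$ and every $j<t$, and the lemma follows.\epf

\begin{lem}\label{rig}
The stabilizers in $Y$ of the points of $\Om$ are $p$-groups. There is an isomorphism $Y\to X$ under
which the actions of $Y$ and $X$ on $\Om_i$ are equivalent for every $i<t$, and their actions on
$\Om_t$ have the same permutation character.
\end{lem}
\pf $(a)$ All point stabilizers in $X$ lie in $V$. If $y\in Y$ is a $p'$-element and $y\pre x\in X$,
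then $c_t(y)\le c_t(x)=|\Om|/|y|$, so all cycles of $y$ have length $|y|$. This proves the first
assertion.

Let $z=z_0u$ be an element of $X$ or $Y$, where $z_0$ is a $p'$-element commuting with an element
$u$ of order $p$. The elements of $\la z\ra\setminus\la u\ra$ have no fixed points, so the orbit
counting lemma gives $c_j(z)=c_j(u)/|z_0|$. Write $x=x_0v\in X$ and $y=y_0w\in Y$ in this form. By
Lemmas \ref{lin} and \ref{char}$(iv)$,
\begin{equation}\label{mix}
\text{if $x\pre y$ or $y\pre x$, then $|x_0|=|y_0|$ and $\sigma(w)\in\Gamma v$.}
\end{equation}

$(b)$ Conjugation by $y\in Y$ on $W$ corresponds under $\sigma$ to an automorphism $\beta$ of the
group $V$. Conjugation preserves the functions $f_K$, so $\beta$ maps every vector into its own
$\Gamma$-orbit. In particular, $\beta$ preserves each $Re_i$. Write
$\beta(e_1+\ld+e_m)=\gamma(e_1+\ld+e_m)$ with $\gamma\in\Gamma$. Then $\beta(e_i)=\gamma e_i$ for all
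$i$. If $j\ne i$ and $v\in Re_j$, then $\beta(e_i+v)=\gamma'(e_i+v)$ for some $\gamma'\in\Gamma$,
whence $\gamma'=\gamma$ and $\beta(v)=\gamma v$. Thus $\beta$ is multiplication by $\gamma$, and
$y\mapsto\gamma$ is a homomorphism $\rho:Y\to\Gamma$ trivial on $W$.

Suppose that $\ker\rho$ contains a $p'$-element $y_0\ne1$. Put $y=y_0\sigma^{-1}(e_1)$ and take
$x\in X$ with $y\pre x$. By (\ref{mix}), a nontrivial $p'$-element of $X$ centralizes a vector in
$\Gamma e_1$, which is false. So $\ker\rho=W$.

$(c)$ Let $g\in H$ and $v=(1+g+\ld+g^{|g|-1})e_1$. The stabilizer of $v$ in $\Gamma$ is $\la g\ra$.
Let $x\in X$ be the product of the commuting elements $g$ and $v$, and take $y=y_0w\in Y$ with
$x\pre y$. By (\ref{mix}), $\rho(y_0)$ has order $|g|$ and fixes a vector in $\Gamma v$. Hence it
generates an $H$-conjugate of $\la g\ra$. Thus the subgroup $\rho(Y)\cap H$ meets every conjugacy
class of $H$, and so equals $H$ by Jordan's theorem. Since $|\rho(Y)|\le s$, we have $\rho(Y)=H$.
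By the Schur--Zassenhaus theorem, $Y$ splits over $W$. Therefore, $\sigma$ and $\rho$ combine to an
isomorphism $Y\to X$ extending $\sigma$.

$(d)$ Both groups act regularly on $\Om_1$. Let $1<i<t$ and $\Om_i=X/K$. By $(a)$ and Lemma
\ref{type}$(iii)$, the stabilizer in $Y$ of a point of $\Om_i$ is a subgroup $K'$ of index $p$ in
$W$. Since $|Y:K'|=|\Om_i|$, the action is transitive. A linear character with kernel $K'$ occurs
in the permutation character of $W$ on $\Om_i$. By Lemmas \ref{lin} and \ref{char}$(i)$,
$\sigma(K')$ is conjugate to $K$. So the two actions on $\Om_i$ are equivalent.

Finally, consider $\Om_t$. The elements of $Y\setminus W$ and of $X\setminus V$ have no fixed points.
Let $1\ne w\in W$ and $v=\sigma(w)$, and take $y$ for $v$ as in Lemma \ref{type}$(i)$. Then
$\sigma(y)\in\Gamma v$. Since $\rho(Y)=H$, the subgroups $\la y\ra$ and $\la w\ra$ are conjugate in
$Y$. Hence $f_t(w)=f_t(y)=f_t(v)$.\epf

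\section{Proofs of the main results}

We begin with Theorem \ref{main}.

\medskip
\pf Let $X=V\sd H$ and $\Om_1,\ld,\Om_{t-1}$ be as in Section \ref{perm}. It remains to choose
$\Om_t$. For this we use the classical Brauer relation between the permutation characters of an
elementary abelian group of order $p^2$.

$(a)$ Let $E=\FF_pe_1+\FF_pe_2$. For $0\le b<\kp$, let $\Lambda_b$ be the disjoint union of
$p(\kp-1-b)$ copies of $X/E$, of $b$ copies of $X/C$ for each of the $p+1$ subgroups $C<E$ of order
$p$, and of $\kp-1-b$ regular $X$-sets. If $\kp=1$, then $\Lambda_0$ is empty. We claim that, up to
isomorphism, $\Lambda_0,\ld,\Lambda_{\kp-1}$ are precisely the $X$-sets with the same permutation
character as $\Lambda_0$.

A point stabilizer in an $X$-set with this character lies in $\bigcup_{g\in H}gE$. A vector space
over $\FF_p$ is not a union of $s<p$ proper subspaces, so the stabilizer is conjugate to a subgroup
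of $E$. Consider an $X$-set with $a$ orbits $X/E$, with $b_C$ orbits $X/C$ for each $C$, and with
$r$ regular orbits. Its size is $|X:E|(a+p\sum_Cb_C+p^2r)$. Since $gE\cap E=0$ for $1\ne g\in H$, a
generator of $C$ has $|V:E|(a+pb_C)$ fixed points. Elements not conjugate into $E$ have none. So
the character equals that of $\Lambda_0$ if and only if
$$
a+pb_C=p(\kp-1)\ \text{ for all }C,\qquad a+p\sum_Cb_C+p^2r=(p+p^2)(\kp-1).
$$
The nonnegative solutions are $b_C=b$, $r=\kp-1-b$, $a=pr$ with $0\le b<\kp$. This proves the claim.

$(b)$ Put $\Om_t=\Lambda_0$ and choose $B$ by Lemma \ref{top}. Identify the underlying set of each
$\Lambda_b$ with $\Om_t$. The action of $X$ on $\Om_1,\ld,\Om_{t-1},\Lambda_b$ defines a subgroup
$X_b\le\Sigma$, with $X_0=X$. Put $G_b=B\sd X_b$. The permutation character determines the cycle
types of all elements, so the groups $G_b$ are isospectral by (\ref{ord}). They are pairwise
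nonisomorphic, since $G_b$ has exactly $\kp-1-b$ minimal normal subgroups isomorphic to
$A_{n_t}^{|X|}$.

Let $G$ be isospectral to $G_0$. Lemma \ref{top} gives a subgroup $Y\le\Sigma$ that matches $X$. By
Lemma \ref{rig}, its point stabilizers have odd order, so $G\cong B\sd Y$. By the same lemma and
$(a)$, the subgroup $Y$ is conjugate in $\Sigma$ to some $X_b$. Hence $G\cong G_b$, and
$h(G_0)=\kp$.

Finally, $\Soc(G_0)=B$ because $B\le G_0\le\Aut B$, and $\Soc(X)=V$ because $V$ is a faithful
completely reducible $H$-module. Thus $G_0/\Soc_2(G_0)\cong H$.\epf

We next deduce Corollary \ref{cor}.

\medskip
\pf Let $G$ be the recognizable cover for $H$ constructed above with $\kp=1$, and let $n=n_1$. Its
socle $B$ has at least two factors $A_n$. Hence $|G|\ge|A_n|^2|G:B|$, while
$\exp(G)\le|A_n||G:B|$ and $|\pi(G)|\le n$. So $G$ satisfies (\ref{big}). Apply Lemma \ref{top} with
$G$ in place of $X$ and $t=1$. A subgroup that matches $G$ is isospectral to $G$, hence isomorphic
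to $G$. It is semiregular on $|G|$ points, so it is regular and conjugate to $G$. Therefore, the
regular wreath product $A_d\wr G$ is recognizable for a suitable $d$. It covers $H$, and its base
group is its only minimal normal subgroup.\epf

It remains to prove Theorem \ref{first}. The two groups used in part $(ii)$ are of the kind
introduced by Rottl\"ander \cite{rot} to show that a group is not determined by its subgroup
lattice.

\medskip
\pf $(i)$ Given $H$, let $G=A_n\wr H$ be the regular wreath product, with base group $B$. Then
$G/\Soc(G)\cong H$. If $n$ is large, every group isospectral to $G$ embeds in $\Aut B$ by Lemma
\ref{soc}. So $h(G)<\infty$.

$(ii)$ Let $P=\FF_{11}^2$ and let $Z$ be a group of order $5$. Let $H$ and $H'$ be the semidirect
products $P\sd Z$ in which a generator of $Z$ acts as $\diag(3,9)$ and $\diag(3,4)$, respectively.
These are Frobenius groups of order $605$, and all their nontrivial elements have prime order.
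They are not isomorphic, since only the second matrix has determinant $1$. In both groups, $Z$
preserves the two coordinate axes and multiplies the slopes of the other lines in $P$ by all fifth
roots of unity. So each line in $P$ has the same conjugates in $H$ and in $H'$.

Suppose that $G$ is recognizable and $G/B\cong H$, where $B=\Soc(G)$. By \cite{ms}, $G$ has no
nontrivial abelian normal subgroup. So $B$ is a product of nonabelian simple groups and
$H\le\Out B$. Consider an $H$-orbit on the simple factors, a factor $T$ in it, its stabilizer
$K\le H$, and the induced homomorphism $\psi:K\to\Out T$. We may choose $T$ so that either $K\le P$,
or $K=QZ$, where $Q$ is zero, an axis, or $P$. Let $K'$ be the subgroup of $H'$ with the same
description.

There is a homomorphism $\psi':K'\to\Out T$ that agrees with $\psi$ on $K\cap P$ and satisfies
$\psi'(Z)=\psi(Z)$ if $Z\le K$. Indeed, if $K\ne H$, there is an isomorphism $K'\to K$ that is the
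identity on $K\cap P$ and preserves $Z$ when $Z\le K$. Suppose that $K=H$. Then $\psi(P)$ lies in
the derived subgroup of $\Out T$, whose Sylow $11$-subgroups are cyclic (see
\cite[Theorem 2.5.12]{gls} for groups of Lie type; otherwise $|\Out T|\le4$). So $\ker\psi$ contains
an axis $Q$, and we use an isomorphism $H'/Q\to H/Q$ that is the identity on $P/Q$ and preserves
the image of $Z$.

The pair $(K',\psi')$ induces a homomorphism $H'\to\Out T\wr S_{|H:K|}$ in the usual way. Doing this
for every orbit, we obtain a homomorphism $H'\to\Out B$.

Let $L\le H$ have prime order. The factors in the orbit of $T$ that are fixed by $L$ correspond to
the cosets $aK$ with $a^{-1}La\le K$. On such a factor, $L$ induces the subgroup $\psi(a^{-1}La)$ of
$\Out T$, up to conjugacy. The multisets of conjugacy classes of these subgroups, taken for all
orbits, together with $|L|$, determine the element orders in the coset of $B$ corresponding to a
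generator of $L$. This follows from (\ref{ord}): on a nontrivial cycle $C$ we have $|C|=|L|$ and
$g_C$ is inner, and two cosets of $T$ in $\Aut T$ that generate conjugate subgroups of $\Out T$ have
the same element orders.

Up to conjugacy, $L\le P$ or $L=Z$. If $L\le P$, the multisets for $H$ and $H'$ are equal, since $L$
has the same conjugates in both groups and $\psi$ agrees with $\psi'$ on $K\cap P$. If $L=Z$, both
multisets are empty when $K\le P$, and both consist of the single class of $\psi(Z)$ otherwise.
It follows that $H'\to\Out B$ is injective, and that the preimage $G'$ of $H'$ in $\Aut B$ is
isospectral to $G$. But $G'/\Soc(G')\cong H'$, so $G'\not\cong G$, a contradiction.\epf

\end{document}
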